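# An elementary proof that hyperplane and codimension-two intersection numbers determine quadrics and Hermitian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Winter and Schillewaert characterized non-singular quadrics and Hermitian varieties by their intersection numbers with hyperplanes and subspaces of codimension 2. Their proof uses three classification theorems and computer algebra. We give a shorter proof that uses neither. One application of Parseval's identity yields the one-or-all axiom for all four families, and the defining equation is then written down directly. We also show that the statement is false for $H(n,4)$, for every $n\ge4$.

## 1. Introduction

Let $n\ge 4$. Let $P\subset \mathrm{PG}(n,q)$ be a non-singular quadric or Hermitian variety, and put
$$(s,d)=(q,1)\ \text{ for a quadric},\qquad (s,d)=(\sqrt q,\sqrt q)\ \text{ for a Hermitian variety}.$$
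Thus $q=sd$, and every line meets $P$ in $0$, $1$, $d+1$ or $q+1$ points. Except in Section 6, we assume $s>2$.

**Theorem A** (De Winter–Schillewaert [5, Theorem 1.6]). *Let $K$ be a point set in $\mathrm{PG}(n,q)$. Suppose that its intersection numbers with hyperplanes, and with subspaces of codimension 2, are among the corresponding numbers of $P$. Then $K$ is projectively equivalent to $P$.*

The size of $K$ is not assumed. The condition $s>2$ is the condition "$q>2$" of [5], whose proof writes Hermitian varieties as $H(n,q^2)$. The statement in [5] could also be read as including $H(n,4)$, but Section 6 shows that this case is false.

**Previous work.** Characterizations by planes and solids are due to Ferri and Tallini [7] and to Schillewaert and Thas [13], among others. Hyperplanes alone do not suffice; see [14]. The only proof of Theorem A that I know is the original one, which later papers such as [1, 12] quote. It treats the four families separately and uses computer algebra to determine $|K|$. It then invokes three classifications:

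- Tallini's theorem on sets of type $(0,1,2,q+1)$ [15];
- the theorem of Tallini Scafati, Hirschfeld–Thas and Glynn on sets of type $(1,r,q+1)$ [16, 9, 8];
- the theorem of Buekenhout and Lefèvre-Percsy on embedded polar spaces (see [4] and [5, Theorem 1.2]).

**What is new.** We prove Theorem A without these classifications and without any lemma of [5]. The only geometric input is the standard description of $P$ and its sections. Section 3 reduces Theorem A to the following statement.

**Theorem B.** *Let $X$ be a set of $|P|$ points of $\mathrm{PG}(n,q)$ whose hyperplane intersection numbers are among those of $P$. If every line meets $X$ in $0$, $1$, $d+1$ or $q+1$ points, then $X$ is projectively equivalent to $P$.*

Sections 4 and 5 prove Theorem B directly. The main new step is Proposition 3, a second-moment computation on the cosets of a maximal subspace contained in $X$. The examples in Section 6 also appear to be new.

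**Borrowed ideas.** The duality in Section 3.1 goes back to Delsarte [6]. It is used in [5], as are the quadratic equation for $|K|$ and the maximal-arc divisibility argument that opens the proof of Lemma 2. Lemma 1 is a moment form of the MacWilliams identities for support weights (compare [11]). The coordinates in Section 5 are in the spirit of Buekenhout [3] and Tits [17].

## 2. Notation

Let $F=\mathbb F_q$, $N=n+1\ge5$, $V=F^N$ and $\theta_j=(q^{j+1}-1)/(q-1)$. Dimensions are vector dimensions, so a *line* is a 2-dimensional subspace. Cosets of 1-dimensional subspaces are called *affine lines*.

We identify a point set $X$ with its cone of vectors, including $0$. We write $|X|$ for its number of points and $\#X$ for its number of vectors. Put
$$u_X=s\mathbf 1_X-1.$$

Fix a non-trivial additive character $\chi$ of $F$, and let $\hat f(\xi)=\sum_x f(x)\chi(\xi(x))$ for $\xi\in V^*$. Summing point by point gives
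$$\hat u_X(0)=s\,\#X-q^N,\qquad \hat u_X(\xi)=s\bigl(1+q|X\cap\ker\xi|-|X|\bigr)\quad(\xi\ne0).\tag{1}$$
For a subspace $S$ with annihilator $S^\circ$, orthogonality of characters gives
$$\sum_{x\in S}u_X(x)=\frac1{\#S^\circ}\sum_{\xi\in S^\circ}\hat u_X(\xi).\tag{2}$$

We use the following standard facts [10].

**Non-parabolic $P$.** Let $\gamma=\pm q^{(n-1)/2}$ for $Q^\pm(n,q)$ and $\gamma=(-s)^{n-1}$ for $H(n,s^2)$. Put $\rho=q\gamma$, so that $\rho^2=q^N$. The size of $P$ and the sizes of its non-tangent and tangent hyperplane sections are
$$|P|=\frac{(q\gamma-1)(d\gamma+1)}{q-1},\qquad h_1=\frac{(\gamma-1)(d\gamma+1)}{q-1},\qquad h_2=h_1+\gamma .$$
The tangent hyperplanes form a point set $P^*$ in $V^*$ that is projectively equivalent to $P$. By (1),
$$\hat u_P=\rho\,u_{P^*}.\tag{3}$$

**Parabolic $P$.** Here $|P|=\theta_{n-1}$. A hyperplane contains $\theta_{n-2}+\varepsilon q^{n/2-1}$ points of $P$, and a subspace of codimension 2 contains $\theta_{n-3}+\varepsilon q^{n/2-1}$. In both cases $\varepsilon\in\{0,\pm1\}$, and we call $\varepsilon$ the *type*.

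A hyperplane of type $0$ contains codimension-2 subspaces of all three types. In a hyperplane of type $\varepsilon\neq0$, exactly the types $0$ and $\varepsilon$ occur. By (1),
$$\hat u_P(0)=0,\qquad \hat u_P(\xi)\in\{0,\pm q^{(N+1)/2}\}.\tag{4}$$

## 3. Theorem B implies Theorem A

### 3.1. The non-parabolic cases

Sum the identity $(|K\cap H|-h_1)(|K\cap H|-h_2)=0$ over all hyperplanes $H$. This shows that $|K|$, and likewise $|P|$, is a root of
$$\theta_{n-2}\,x(x-1)-(h_1+h_2-1)\theta_{n-1}\,x+h_1h_2\theta_n .$$
If $|K|\ne|P|$, the sum of the roots is an integer. Since $\theta_{n-1}$ and $\theta_{n-2}=(\gamma^2-1)/(q-1)$ are coprime, the number
$$\frac{h_1+h_2-1}{\theta_{n-2}}=2d+\frac{q+1-2d}{\gamma+1}$$
is then an integer. But $0<q+1-2d<q\le|\gamma+1|$. Hence $|K|=|P|$.

By (1) and (3), $\hat u_K=\rho\,u_{K^*}$ for some point set $K^*$ in $V^*$. Fourier inversion gives $\hat u_{K^*}=\rho\,u_K$. So by (1), $K^*$ has $|P|$ points and meets each hyperplane in $h_1$ or $h_2$ points.

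If $S$ has codimension 2, then (2) expresses $|K^*\cap S^\circ|$ in terms of $|K\cap S|$, by the same formula as for $P^*$ and $P$. So the line intersection numbers of $K^*$ are among those of $P^*$. By Theorem B, $K^*$ is projectively equivalent to $P$. By (3) applied to $K^*$, so is $K$.

### 3.2. The parabolic case

Say that two point sets *agree in dimension $j$* if, for every $i$, they meet equally many $j$-dimensional subspaces in exactly $i$ points.

**Lemma 1.** *Let $X,Y$ be point sets in spaces of the same dimension $D$ that agree in $m+1$ different dimensions. Then for every $j$ and every polynomial $f$ of degree at most $m$,*
$$\sum_{\dim U=j}f(|X\cap U|)=\sum_{\dim U=j}f(|Y\cap U|).$$

*Proof.* A tuple of points spanning dimension $r$ lies in a random $j$-dimensional subspace with probability $\prod_{i=0}^{r-1}(q^j-q^i)/(q^D-q^i)$. Now $|X\cap U|^e$ counts the $e$-tuples of points of $X$ lying in $U$. So the mean of $f(|X\cap U|)$ is a polynomial in $q^j$ of degree at most $m$. The polynomials for $X$ and $Y$ coincide at $m+1$ places, so they are equal. ∎

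Sets of equal size agree in dimensions $0$, $1$ and $D$. Taking $m=2$ and interpolating, we obtain:

> $(*)$ Sets of equal size agree in every dimension in which they have, between them, at most three intersection numbers.

Define types with respect to $K$ by the same formulas as for $P$. Apply $(*)$ to a hyperplane section of $K$ and one of $P$ of the same size. It shows that the rules of Section 2, on which types occur in which hyperplanes, also hold for $K$.

Write $|K|=|P|+e\,q^{n/2-1}$. For $S$ of codimension 2 we have $\sum_{H\supset S}|K\cap H|=|K|+q|K\cap S|$, that is,
$$\sum_{H\supset S}\varepsilon(H)=e+q\,\varepsilon(S).\tag{5}$$

Suppose that no hyperplane has type $0$. Each hyperplane $H$ contains some $S$ of type $\varepsilon(H)$, and all $q+1$ hyperplanes on $S$ then have that type. So (5) gives $\varepsilon(H)=e$ for every $H$. For an $S$ of type $0$, (5) now reads $(q+1)e=e$, a contradiction.

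So some hyperplane has type $0$. It contains subspaces $S$ of types $1$ and $-1$, for which (5) gives $e+q\le q$ and $e-q\ge-q$. Hence $e=0$ and $|K|=|P|$.

By $(*)$, $K$ and $P$ agree in the five dimensions $0,1,N-2,N-1,N$. Apply Lemma 1 to lines, with
$$f(x)=x(x-1)(x-2)(q+1-x).$$
The sum for $P$ is zero, and every term of the sum for $K$ is non-negative. So every line meets $K$ in $0$, $1$, $2$ or $q+1$ points, and Theorem B applies to $K$. This completes the reduction.

## 4. The one-or-all axiom

**Lemma 2.** *Let $k\geq1$, and let $Y$ be a proper subset of $\mathrm{AG}(k,q)$ meeting every affine line in $0$, $d$ or $q$ elements. Then $\#Y\le dq^{k-1}$, with equality only if $Y$ is a union of $d$ parallel affine hyperplanes.*

*Proof.* Fix $z\notin Y$. We claim that every affine plane $\pi$ through $z$ contains an affine line through $z$ that misses $Y$. Otherwise $\#(Y\cap\pi)=d(q+1)$. Then no affine line of $\pi$ misses $Y$, since counting from an element of such a line would give $\#(Y\cap\pi)\le dq$. A parallel class with $a$ lines inside $Y$ now gives
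$$d(q+1)=dq+a(q-d).$$
This is impossible, because $s>2$ means $0<d<q-d$.

So the directions of the affine lines through $z$ that miss $Y$ form a set $B$ meeting every line of $\mathrm{PG}(k-1,q)$. Such a set has at least $\theta_{k-2}$ points, with equality only for a hyperplane (Bose–Burton [2]). Indeed, each of the $\theta_{k-2}$ lines through a point outside $B$ meets $B$. In the case of equality each does so exactly once, so $B$ is a subspace.

Thus at most $q^{k-1}$ affine lines through $z$ meet $Y$, each in $d$ elements. This proves the bound.

If equality holds, then for each $z\notin Y$ the affine lines through $z$ that miss $Y$, together with $z$, fill an affine hyperplane $E_z$. If $z'\in E_z$, then $E_z\subset E_{z'}$, so the two are equal. The complement of $Y$ is therefore a disjoint union of affine hyperplanes. These must be parallel, and the result follows. ∎

For the rest of Sections 4 and 5, $X$ is as in Theorem B. By (1), $\hat u_X(0)=\hat u_P(0)$, and every value of $\hat u_X$ is a value of $\hat u_P$.

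**Proposition 3.**

(a) *Every point of $X$ lies on a line contained in $X$.*

(b) *If $L\subset X$ is a line and $y\in V$, then $X\cap(y+L)$ is empty, all of $y+L$, or a union of $d$ parallel affine lines.*

(c) *There is no $p\ne0$ with $X+\langle p\rangle=X$.*

*Proof.* Let $U$ be any subspace that is maximal subject to $U\subset X$, and let $k=\dim U$. Let $g:V/U\to\mathbb R$ assign to each coset the mean of $u_X$ on it. Then $g(0)=s-1$.

For $y\notin U$, the set $X\cap(y+U)$ is a proper subset of $y+U$, by maximality. It meets each affine line of $y+U$ in $0$, $d$ or $q$ elements, because the point at infinity lies in $X$. Lemma 2 gives $-1\le g(y)\le0$. Hence
$$\Delta:=\sum_{y\in V/U,\ y\neq0}g(y)\bigl(g(y)+1\bigr)\le0 .$$

We show that $\Delta\ge0$. The Fourier transform $\hat g$ is the restriction of $q^{-k}\hat u_X$ to $U^\circ$. Write $\mathbb E$ for the mean over $U^\circ$. Inversion and Parseval's identity give
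$$\mathbb E\,\hat g=s-1,\qquad \Delta=\mathbb E\,\hat g^2+\hat g(0)-s(s-1).$$

*Non-parabolic case.* Put $R=\rho q^{-k}$. Then $\hat g$ takes values in $\{(s-1)R,-R\}$, and $\hat g(0)=(s-1)R$. So $\hat g^2=(s-2)R\hat g+(s-1)R^2$, and
$$\Delta=(s-1)(R-1)(R+s).$$
Since $\max\hat g\ge s-1>1$ and $|R|$ is an integral power of $s$, either $R\ge1$ or $R\le-s$. Thus $\Delta\ge0$.

*Parabolic case.* Put $R=q^{(N+1)/2-k}$. Then $\hat g$ takes values in $\{0,\pm R\}$, and $\hat g(0)=0$. So $\hat g^2\ge R\hat g$, and
$$\Delta\ge(s-1)(R-s).$$
Since $R\ge s-1>1$ is a power of $s$, we have $R\ge s$. Thus $\Delta\ge0$.

In both cases $\Delta=0$ and $|R|\le s$. The latter gives $k\ge N/2-1>1$, which proves (a).

Since $\Delta=0$, we have $g\in\{-1,0\}$ away from $0$. By Lemma 2, $X$ meets each coset other than $U$ in the empty set or in $d$ parallel affine hyperplanes. Choosing $U\supset L$ and restricting to $y+L$ proves (b).

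If $X+\langle p\rangle=X$, then $\hat u_X$ is supported on the $q^{N-1}$ vectors of $\langle p\rangle^\circ$. In the non-parabolic case, however, $\hat u_X$ vanishes nowhere. In the parabolic case $\#X=q^{N-1}$, so $\sum\hat u_X^2=q^N\sum u_X^2=(q-1)q^{2N}$. By (4), the support then has $(q-1)q^{N-1}$ elements. This proves (c). ∎

## 5. The equation of $X$

For $x,y\in X$, write $x\perp y$ if $\langle x,y\rangle\subset X$. By Proposition 3(b),
$$\text{for every } x\in X,\text{ every line } L\subset X \text{ contains some } p\ne0 \text{ with } x\perp p.\tag{6}$$
For $0\ne p\in X$, let $T_p$ be the span of the lines of $X$ through $p$.

### 5.1. Tangent hyperplanes

**Lemma 4.** *Each $T_p$ is a hyperplane, and $X\cap T_p=\{x\in X:x\perp p\}$. If $y\notin T_p$, then $y+\langle p\rangle$ contains exactly $d$ vectors of $X$.*

*Proof.* Let $\tau_p$ be the set of $y$ for which $y+\langle p\rangle$ is contained in $X$ or disjoint from $X$. Every other coset of $\langle p\rangle$ contains exactly $d$ vectors of $X$. Clearly $X\cap\tau_p=\{x\in X:x\perp p\}$, and $\tau_p\ne V$ by Proposition 3(c).

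Let $y\in\tau_p$, and let $L\subset X$ be a line through $p$. If $X\cap(y+L)$ consists of $d$ parallel affine lines, their direction must be $p$. So in every case of Proposition 3(b) we have $y+L\subset\tau_p$. Hence $\tau_p+T_p=\tau_p$, and in particular $T_p\subset\tau_p$.

It follows that $T_p\neq V$ and $X\cap T_p=\{x\in X:x\perp p\}$. As $\tau_p$ is closed under scalars, $\tau_p=T_p$ whenever $T_p$ is a hyperplane. It remains to show that it always is one.

*Some $T_p$ is a hyperplane.* Since $N\ge5$, and $N\ge6$ for $Q^\pm$, equations (3) and (4) give $|\hat u_X|\le q^{N-2}$. By (2), $s\,\#(X\cap S)\le2q^{N-2}$ for every $S$ of codimension 2. By (1),
$$s\,\#X\ge q^N-q^{N-2}\ge(q+1)\cdot2q^{N-2}.$$
Since subspaces overlap in $0$, no $q+1$ subspaces of codimension at least 2 cover $X$. But by (6), the $q+1$ spaces $T_p$ belonging to the points of a line of $X$ do cover $X$.

*If $T_p$ is a hyperplane and $r\in X\setminus T_p$, then so is $T_r$.* By (6), each line of $X$ through $p$ meets $T_r$ in a point, and $p\notin T_r$. So $T_p=(T_p\cap T_r)\oplus\langle p\rangle$. As $r\in T_r\setminus T_p$, we get $\dim T_r\ge\dim T_p$.

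*If $T_p$ is a hyperplane and $0\neq c\in X\cap T_p$, then so is $T_c$.* Choose $y\notin T_p\cup T_c$. Since $y\notin\tau_p$, the coset $y+\langle p\rangle$ contains some $r\in X$. As $p\in T_p\cap T_c$, we have $r\notin T_p\cup T_c$. Apply the previous step to $p,r$ and then to $r,c$. ∎

### 5.2. Coordinates

Fix $0\ne p\in X$ and $r\in X\setminus T_p$. Put $W=T_p\cap T_r$ and $C=X\cap W$. Then
$$V=\langle r\rangle\oplus W\oplus\langle p\rangle,\qquad X\cap T_p=C+\langle p\rangle,\qquad X\cap T_r=C+\langle r\rangle .$$
Since $X\cap T_p$ spans $T_p$, every vector of $W$ is a sum of elements of $C$. For $w\in W$ let
$$A(w)=\{t\in F: r+w+tp\in X\}.$$
This set has $d$ elements, and
$$0\in A(w)\iff w\in C.\tag{7}$$

Given $w$, choose $x=r+w+tp\in X$. Since $p\notin T_x$, for each $v\in W$ there is a unique scalar $b(w,v)$ with $v+b(w,v)p\in T_x$. It is linear in $v$. For $0\ne c\in C$ and $a\in F$, the symmetry of $\perp$ and the fact that $p\in T_{c+ap}$ give
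$$b(w,c)=a\iff r+w\in T_{c+ap}.\tag{8}$$
So $b$ does not depend on the choice of $t$. As $x\perp c+b(w,c)p$, the sum of these two vectors lies in $X$. Comparing sizes, we get
$$A(w+c)=A(w)+b(w,c)\qquad(w\in W,\ c\in C).\tag{9}$$

**The map $b$ is additive in its first argument.** Let $0\ne c\in C$. Since $p,r\in T_c$, the space $W\cap T_c$ is a hyperplane of $W$. By (8), it is the zero set of $b(\cdot,c)$. By (8) again, the other non-empty fibres of $b(\cdot,c)$ are affine hyperplanes disjoint from it, hence its cosets.

Let $G=\{a\in F:A(0)+a=A(0)\}$, a proper additive subgroup of $F$. For $c,c'\in C$, (9) gives
$$A(c+c')=A(0)+b(c,c')=A(0)+b(c',c),\tag{10}$$
so $b(c,c')\equiv b(c',c)\pmod G$.

Choose $c'\in C\setminus T_c$, and define a linear form $\ell$ on $W$ by $w\in\ell(w)c'+(W\cap T_c)$. Then
$$b(w,c)=b(\ell(w)c',c)\equiv\ell(w)\,b(c,c')\pmod G .$$
Hence the linear form $b(w+w',\cdot)-b(w,\cdot)-b(w',\cdot)$ maps $C$, and therefore $W$, into $G\ne F$. So this form is zero, as claimed.

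### 5.3. Quadrics

Let $d=1$. Then $A(0)=G=\{0\}$, so $b$ is symmetric and hence bilinear. Take a basis $(c_i)$ of $W$ inside $C$. By (9), $A(w)=\{Q(w)\}$, where
$$Q\Bigl(\sum_i x_ic_i\Bigr)=\sum_{i<j}b(c_i,c_j)x_ix_j .$$
Therefore $X$ is the quadric
$$\{x_0r+w+tp:\ x_0t=Q(w)\}.$$
For $x_0\ne0$ this follows by scaling, and for $x_0=0$ it follows from (7).

### 5.4. Hermitian varieties

Let $d=s$ and write $\bar\lambda=\lambda^s$. Rescale $p$ so that $A(0)$ contains some $t\ne0$ with $t+\bar t=0$. We claim that for all $c,c'\in C$ and $\lambda\in F$,
$$b(\lambda c,c')=\bar\lambda\,b(c,c'),\qquad b(c',c)=\overline{b(c,c')},\qquad A(0)=\{t:t+\bar t=0\}.\tag{11}$$

The first two identities are trivial if $c\perp c'$. So let $c\not\perp c'$; such pairs exist by Section 5.2. The line $\langle c,c'\rangle$ has $s+1$ points in $X$, so $M=\{\mu:c+\mu c'\in C\}$ has $s$ elements. Rescale $c'$ so that $1\in M$. Put
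$$\beta=b(c,c')\ne0,\qquad \varphi(\lambda)=b(\lambda c,c')/\beta .$$
The map $\varphi$ is additive, vanishes only at $0$, and satisfies $\varphi(1)=1$.

For $\mu\in M$ and $z=c+\mu c'$, expanding $b(\lambda z,z)=0$ gives
$$\mu\, b(\lambda c,c')+b(\lambda\mu c',c)=0.\tag{12}$$
Comparing this with the same equation for the pair $(\lambda\mu,1)$ gives $\varphi(\lambda\mu)=\mu\varphi(\lambda)$.

For $\lambda\ne0$, apply (7) and (10) to $\lambda c+\lambda\mu c'$. We find that $\mu\in M$ if and only if $-\beta\lambda\varphi(\lambda)\mu\in A(0)$. Thus $A(0)=-\beta\lambda\varphi(\lambda)M$. Comparing with $\lambda=1$ gives $\lambda\varphi(\lambda)\in M$.

The scalars $\mu$ with $\varphi(\lambda\mu)=\mu\varphi(\lambda)$ for all $\lambda$ form a subfield containing $M$. If this subfield were $F$, then $\varphi$ would be the identity, and $M$ would contain all squares, of which there are more than $s$. A proper subfield has at most $s$ elements. So $M=\mathbb F_s$, and $\varphi$ fixes $\mathbb F_s$ pointwise.

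For $\lambda\notin\mathbb F_s$, both $\lambda\varphi(\lambda)$ and
$$\lambda+\varphi(\lambda)=(\lambda+1)\varphi(\lambda+1)-\lambda\varphi(\lambda)-1$$
lie in $\mathbb F_s$. So $\lambda$ and $\varphi(\lambda)$ are the roots of a quadratic over $\mathbb F_s$, and $\varphi(\lambda)=\bar\lambda$. This is the first identity in (11), and it is unaffected by rescaling $c'$.

Next, $A(0)=\beta\mathbb F_s$. By the choice of $p$, this gives the third identity and $\bar\beta=-\beta$. Then (12) gives $b(c',c)=-\beta=\bar\beta$, which is the second identity. By the first identity, it too is unaffected by rescaling $c'$. This proves (11).

By additivity, $b$ is a Hermitian form on $W$. For $c\in C$ we have
$$b(w+c,w+c)=b(w,w)+b(w,c)+\overline{b(w,c)}.$$
So (9) gives, by induction on the number of summands from $C$, that $A(w)=\{t:t+\bar t=b(w,w)\}$. As in Section 5.3, $X$ is the Hermitian variety
$$\{x_0r+w+tp:\ \bar x_0t+x_0\bar t=b(w,w)\}.$$

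### 5.5. Conclusion

In both cases $X$ is non-singular, by Proposition 3(c). The equality $|X|=|P|$ distinguishes $Q^+$ from $Q^-$. So $X$ is projectively equivalent to $P$. This proves Theorem B, and with it Theorem A. ∎

## 6. The statement fails for $H(n,4)$

This section is not needed for the proof. It shows that the Hermitian case cannot be extended to $s=2$. This includes $n=4$, contrary to the remark following Theorem 1.6 of [5].

**Proposition 5.** *For every $n\ge4$ there is a point set in $\mathrm{PG}(n,4)$ that is not a Hermitian variety, but has the same size as $H(n,4)$ and the same intersection numbers with hyperplanes and subspaces of codimension 2.*

*Proof.* We use a bent function of Maiorana–McFarland style. Let $\operatorname{Tr}a=a+\bar a$ and $\chi=(-1)^{\operatorname{Tr}}$, and identify $V^*$ with $V=\mathbb F_4^N$ by the dot product. Let $X$ and $K$ be the zero sets of the $\mathbb F_2$-valued functions
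$$f(x)=\operatorname{Tr}(\bar x_1x_4+\bar x_2x_5+x_1x_2x_3)+x_3^3+\sum_{i\ge6}x_i^3,$$
$$f^*(y)=\operatorname{Tr}(y_1\bar y_4+y_2\bar y_5)+(y_3+\bar y_4\bar y_5)^3+\sum_{i\ge6}y_i^3 .$$
Both are invariant under $\mathbb F_4^*$, and $u_X=(-1)^f$, $u_K=(-1)^{f^*}$.

In $\hat u_X(y)$, summing over $x_4,x_5$ forces $x_1=\bar y_4$ and $x_2=\bar y_5$. For the remaining variables use
$$\sum_{x\in\mathbb F_4}(-1)^{x^3+\operatorname{Tr}(ax)}=-2(-1)^{a^3}.$$
This gives $\hat u_X=(-2)^Nu_K=\rho\,u_K$, and hence $\hat u_K=\rho\,u_X$. By (1), $K$ has the size of $H(n,4)$ and meets each hyperplane in $h_1$ or $h_2$ points.

The function $f$ has degree 3 over $\mathbb F_2$, so it has even weight on each line, which is a copy of $\mathbb F_2^4$. Thus every line meets $X$ in $1$, $3$ or $5$ points, and these are the line intersection numbers of $H(n,4)$. By (2), the codimension-2 intersection numbers of $K$ are among those of $H(n,4)$. By $(*)$, all the hyperplane and codimension-2 numbers occur.

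However, the line spanned by the fourth and fifth basis vectors meets $K$ in exactly two points. So $K$ is not a Hermitian variety. ∎
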